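# A short proof of the converse theorem for even special orthogonal groups over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazeltine proved that a generic cuspidal representation of the quasi-split non-split group $\mathrm{SO}_{2l}(\mathbb F_q)$, $q$ odd, is determined up to outer conjugation by its central character and its gamma factors twisted by $\mathrm{GL}_n$, $n\le l$. We give a short proof based on Witt's extension theorem. One argument handles all $n$. It also covers the split group and does not use cuspidality.

## 1. Introduction

Let $F=\mathbb F_q$ with $q$ odd, let $\psi$ be a nontrivial additive character of $F$, and let $\rho\in F^\times$. Let $V$ be the $2l$-dimensional quadratic space with ordered basis
$$e_1,\dots,e_{l-1},\ e_0,\ e_*,\ e_{-(l-1)},\dots,e_{-1},$$
where $\langle e_i,e_{-i}\rangle=1$ for $|i|<l$, $\langle e_*,e_*\rangle=-\rho$, and all other products of basis vectors vanish. The group $G=\mathrm{SO}(V)$ is non-split exactly when $\rho$ is a nonsquare. Let $c$ be the reflection in $e_*$. For a complex representation $\pi$ of $G$, put $\pi^c(g)=\pi(cgc)$. Genericity and the gamma factors are defined in §2.

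**Theorem.** *Let $\pi,\pi'$ be irreducible $\psi$-generic representations of $G$ with the same central character. Suppose that*
$$\gamma(\pi\times\tau,\psi)=\gamma(\pi'\times\tau,\psi)$$
*for all irreducible generic representations $\tau$ of $\mathrm{GL}_n(F)$ with $1\le n\le l$. Then $\pi\cong\pi'$ or $\pi\cong\pi'^c$.*

### Previous results

Converse theorems for generic cuspidal representations over finite fields were proved by Nien [N] for $\mathrm{GL}_n$, and by Liu and Zhang [LZ] for symplectic, unitary and odd orthogonal groups. For cuspidal $\pi,\pi'$, the theorem above is due to Hazeltine and Liu [HL, Theorem 1.2] in the split case and to Hazeltine [H, Theorem 1.2] in the non-split case. I know of no other proofs over finite fields. For the analogue over local fields, see [H2] and [HKK].

The proof in [H, §§4–8] partitions the Weyl elements that support Bessel functions and analyses the non-split torus on the corresponding Bruhat cells. It then computes the zeta sums separately for $n\le l-2$, $n=l-1$ and $n=l$. The last case requires the images of the cell representatives in $\mathrm{SO}_{2l+1}$ and a pairing of torus elements under $c$.

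### What is new

We replace that analysis by the study of one matrix. For suitable vectors $y_1,\dots,y_l$, put
$$A_n(g)=\big(\langle y_i,(g-1)y_j\rangle\big)_{1\le i,j\le n}.$$
The proof rests on three facts.

1. An element in the support of a Bessel function can be normalized to fix $y_{n+1},\dots,y_l$ and to send $y_1,\dots,y_n$ to vectors that are independent modulo the span of all the $y_i$ (Lemma 1).
2. By Witt's theorem, $A_n(g)$ determines the double coset of such an element, up to outer conjugation (Lemma 2).
3. The twists by $\mathrm{GL}_n$ determine the sums of the Bessel function over fibres of $A_n$ (Lemma 3 and Step 1 of §5).

Root systems, Weyl group combinatorics and the maximal torus do not appear. The split and non-cuspidal cases need no change in the argument.

The general strategy of testing the functional equation on Bessel functions, and then using the completeness of Whittaker functions on $\mathrm{GL}_n$, comes from [N, LZ]. The idea of adding the Bessel functions of $\pi$ and $\pi^c$ comes from [HL]. The pairing $\langle y,(g-1)x\rangle$ is closely related to Wall's form of an isometry [W].

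We take only definitions from [H]. Besides linear algebra and elementary representation theory of finite groups, we use two textbook results.

* **Witt's theorem** [A, Theorem 3.9]. Every bijective isometry between two subspaces of $V$, degenerate or not, extends to an element of $\mathrm O(V)$.
* **Uniqueness of Whittaker functionals** [C, Theorem 8.1.3]. On an irreducible representation of $G$ or $\mathrm{GL}_n(F)$, a Whittaker functional for a given generic character is unique up to a scalar.

## 2. The gamma factors

We recall the definitions of [H, §§2–3], describing the embeddings by bases.

Let $N_n\subset \mathrm{GL}_n=\mathrm{GL}_n(F)$ and $U\subset G$ be the upper unitriangular subgroups, with the characters
$$\psi(z)=\psi\Big(\sum_{i<n}z_{i,i+1}\Big),\qquad \psi(u)=\psi\Big(\sum_{i\le l-2}u_{i,i+1}+\tfrac12u_{l-1,l+1}\Big).$$
(For $l=1$ the group $U$ is trivial.) Call a function $\Phi:G\to\mathbb C$ *equivariant* if
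$$\Phi(ugu')=\psi(u)\psi(u')\Phi(g)\qquad(u,u'\in U).$$
An irreducible representation $\pi$ is *$\psi$-generic* if $\mathrm{Hom}_U(\pi,\psi)\ne0$. Its Whittaker model then contains a unique equivariant function $B_\pi$ with $B_\pi(1)=1$. This is the *Bessel function*. It is a matrix coefficient of $\pi$.

Fix $1\le n\le l$. Let $J$ be the $n\times n$ antidiagonal matrix of ones. Put $a^*=J\,{}^ta^{-1}J$ for $a\in\mathrm{GL}_n$, and use the same notation in other sizes. Let $H_n=\mathrm{SO}_{2n+1}(F)$, written in a basis $\varepsilon_1,\dots,\varepsilon_n,\varepsilon_0,\varepsilon_{-n},\dots,\varepsilon_{-1}$ with $\langle\varepsilon_i,\varepsilon_j\rangle=\delta_{i,-j}$. Let $Q_n$ be the stabilizer of $\mathrm{span}(\varepsilon_1,\dots,\varepsilon_n)$, and let $K_n$ be its unipotent radical. Put
$$m(a)=\mathrm{diag}(a,1,a^*),\qquad w=\begin{pmatrix}&&I_n\\&(-1)^n&\\I_n&&\end{pmatrix},\qquad d=\mathrm{diag}(-1,1,\dots,(-1)^n).$$

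Define a set $S_n\subset G$ and a map $\eta:S_n\to H_n$ as follows.

* **If $n<l$,** embed $H_n$ in $G$ by setting $\varepsilon_i=e_i$, with trivial action on the orthogonal complement. (This is the embedding of [H] followed by conjugation by the element called $w^{l,n}$ there.) Let
$$R_n=\Big\{\mathrm{diag}(b,I_2,b^*):\ b=\begin{pmatrix}I_n&0\\ *&I_{l-1-n}\end{pmatrix}\Big\}.$$
Then $R_n\cap H_n=1$. Put $S_n=R_nH_n$ and $\eta(rh)=h$.
* **If $n=l$,** adjoin to $V$ an orthogonal vector $e$ with $\langle e,e\rangle=\rho$. Set $\varepsilon_i=e_i$ for $|i|<l$, and
$$\varepsilon_l=(e+e_*)/2,\qquad \varepsilon_{-l}=(e-e_*)/\rho.$$
This identifies $G$ with the stabilizer of $e$ in $H_l$. Put $S_l=G$ and $\eta(g)=m(\tfrac\rho2I_l)\,g$.

For functions $\Phi$ on $G$ and $f$ on $H_n\times\mathrm{GL}_n$, the zeta sum and the intertwining operator are
$$\Psi(\Phi,f)=\sum_{g\in S_n}\Phi(g)f(\eta(g),I_n),\qquad Mf(h,a)=\sum_{k\in K_n}f(wkh,da^*).$$
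In [H] the zeta sum is taken modulo a unipotent subgroup. This only divides $\Psi$ by the order of that subgroup.

Let $\tau$ be an irreducible generic representation of $\mathrm{GL}_n$, and fix $0\ne\Lambda\in\mathrm{Hom}_{N_n}(\tau,\psi^{-1})$. For $v\in\tau$ put $W_v(a)=\Lambda(\tau(a)v)$. Define a section $f_v$ of $\mathrm{Ind}_{Q_n}^{H_n}\tau$ by
$$f_v(m(b)k,a)=W_v(ab)\quad(k\in K_n),\qquad f_v(h,a)=0\quad(h\notin Q_n).$$

For cuspidal $\pi$, the gamma factor is defined in [H] by the identity $\Psi(W,Mf)=\gamma(\pi\times\tau,\psi)\Psi(W,f)$, for all Whittaker functions $W$ of $\pi$ and all sections $f$. We use only the special case
$$\Psi(B_\pi,Mf_v)=\gamma(\pi\times\tau,\psi)\,\Psi(B_\pi,f_v)\qquad(v\in\tau).\tag{1}$$
In §6 we check that, for every generic $\pi$, exactly one constant satisfies (1). So (1) extends the definition to non-cuspidal $\pi$. That section is not needed for the theorem as stated in [H].

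The definitions of [HL] are the case $\rho=1$. If $p,p'$ are the two middle basis vectors there, take $e_0=p/2+p'$ and $e_*=p/2-p'$.

## 3. Two lemmas of linear algebra

Put $y_i=e_i$ for $1\le i<l$, and $y_l=e_*/2$. Let
$$Y_i=\mathrm{span}(y_1,\dots,y_i),\qquad Y=Y_l,\qquad X=Y_{l-1}.$$
Then $Y^\perp=X\oplus Fe_0$. In both $Y$ and $Y^\perp$, the isotropic vectors are exactly those of $X$. Let $\sigma$ be the reflection in $e_0$. It fixes $Y$ pointwise and has determinant $-1$.

The pair $(U,\psi)$ can be read off from $Y$:

> **(U)** The group $U$ consists of the $u\in G$ that preserve $Y$ and act on it, in the basis $(y_i)$, by a matrix $\bar u\in N_l$. The map $u\mapsto\bar u$ is onto $N_l$, and $\psi(u)=\psi(\bar u)$.

Indeed, an element of $U$ fixes $e_0$ modulo $X$, so by orthogonality it also fixes $e_*$ modulo $X$. Conversely, suppose $u\in G$ is unitriangular on $Y$. It is then unitriangular on $X$ and on the dual space $V/X^\perp$. On the plane $X^\perp/X$ it fixes $e_*$ and has determinant $1$, so it is trivial there. Hence $u\in U$. Every element of $N_l$ is an isometry of $Y$, so it extends to $V$ by Witt's theorem, and $\sigma$ corrects the determinant if necessary. The formula for $\psi$ is its definition.

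In particular, conjugation by $\sigma$ preserves $U$ and $\psi$. For $0\le n\le l$, put
$$G_n=\{g\in G:\ gy_k=y_k\text{ for }n<k\le l\}.$$
Thus $G_l=G$, while $G_0\subset U$ and $\psi$ is trivial on $G_0$.

**Lemma 1.** *Let $\Phi$ be equivariant and $\Phi(g)\neq0$. Then for some $0\le n\le l$, the set $\pm UgU$ contains an element $g_0\in G_n$ with $g_0Y_n\cap Y=0$. If $gY=Y$, then $g\in\pm U$.*

*Proof.* Call $x\in Y$ *monic of degree $i$* if $x\in y_i+Y_{i-1}$. For such an $x$ with $i<l$, and for $p\in Y_i^\perp$, consider the Eichler transformation
$$E_{x,p}(s)=s+\langle s,p\rangle x-\langle s,x\rangle p-\tfrac12\langle p,p\rangle\langle s,x\rangle x .$$
It lies in $G$, since it is the exponential of the skew map $s\mapsto\langle s,p\rangle x-\langle s,x\rangle p$, whose cube is zero. On $Y$ it acts by $s\mapsto s+\langle s,p\rangle x$. So (U) gives
$$E_{x,p}\in U,\qquad \psi(E_{x,p})=\psi(\langle y_{i+1},p\rangle).$$

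Call $(i,j,t)$ a *match* if $gx=tx'$ for some monic $x,x'$ of degrees $i,j$, where $t\in F^\times$. Since $\langle x,x\rangle=t^2\langle x',x'\rangle$, every match satisfies
$$i,j<l,\qquad\text{or}\qquad i=j=l\ \text{ and }\ t=\pm1.\tag{2}$$

*Claim: if $(i,j,t)$ is a match with $i,j<l$, then so is $(i+1,j+1,t)$.*

Let $p\in(Y_i+g^{-1}Y_j)^\perp$. Then $gE_{x,p}=E_{x',\,tgp}\,g$, and both Eichler transformations lie in $U$. Applying $\Phi$ and cancelling $\Phi(g)$ gives
$$\psi\big(\langle y_{i+1}-tg^{-1}y_{j+1},\,p\rangle\big)=1 .$$
A linear form with values in $\ker\psi\neq F$ is zero. Therefore $y_{i+1}-tg^{-1}y_{j+1}=a+g^{-1}b$ for some $a\in Y_i$ and $b\in Y_j$. That is,
$$g(y_{i+1}-a)=t(y_{j+1}+t^{-1}b),$$
which proves the claim.

Now let $n\le l$ be maximal with $gY_n\cap Y=0$. This condition is unchanged when $g$ is replaced by any element of $\pm UgU$. If $n=l$, take $g_0=g$.

Otherwise there is a match $(n+1,j,t)$. Apply the claim until one index reaches $l$. By (2) both indices reach $l$ together, so $j=n+1$ and $t=\pm1$. For each $k>n$ we have thus obtained monic vectors $x_k,x_k'$ of degree $k$ with $gx_k=tx'_k$. By (U), there are $u,u'\in U$ with $uy_k=x_k$ and $u'x'_k=y_k$ for all $k>n$. Take $g_0=tu'gu$.

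Finally, if $gY=Y$, then $n=0$, and $G_0\subset U$. ∎

For $g\in G_n$, define
$$A_n(g)=\big(\langle y_i,(g-1)y_j\rangle\big)_{1\le i,j\le n}.$$
The number $\langle y_i,(g-1)y_j\rangle$ vanishes when $i>n$ or $j>n$. Hence $A_n(g)$ determines $\langle y,gx\rangle$ for all $x,y\in Y$.

**Lemma 2.** *Let $g\in G_n$.*

*(a) If $A_n(g)=0$, then $gY=Y$. If $gY_n\cap Y=0$, then $A_n(g)$ is invertible.*

*(b) Suppose $gY_n\cap Y=0$. If $g'\in G_n$ and $A_n(g')=A_n(g)$, then $g'$ or $\sigma g'\sigma$ lies in $G_0\,g\,G_0$.*

*Proof.* We use the following observation:
$$s\in V,\quad y\in Y,\quad s-y\perp Y,\quad \langle s,s\rangle=\langle y,y\rangle\quad\Longrightarrow\quad s\in Y.\tag{3}$$
It holds because $s-y$ is then an isotropic vector of $Y^\perp$, and so lies in $X$.

(a) If $x\in Y_n\cong F^n$ is in the kernel of $A_n(g)$, then $gx-x\perp Y$. So $gx\in Y$ by (3). Both assertions follow.

(b) Suppose $x\in Y_n$ and $g'x\in Y$. Since $gx-g'x\perp Y$, (3) gives $gx\in Y$, so $x=0$. Hence both lists
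$$(y_1,\dots,y_l,\ gy_1,\dots,gy_n),\qquad(y_1,\dots,y_l,\ g'y_1,\dots,g'y_n)$$
are linearly independent. They have the same Gram matrix. By Witt's theorem, some $\kappa\in\mathrm O(V)$ carries the first list to the second.

Then $\kappa g$ and $g'$ agree on $Y$. So $g'=\kappa g\kappa'$, where $\kappa$ and $\kappa'$ fix $Y$ pointwise and have the same determinant. If that determinant is $1$, then $\kappa,\kappa'\in G_0$. Otherwise $\sigma g'\sigma=(\sigma\kappa)\,g\,(\kappa'\sigma)\in G_0gG_0$. ∎

## 4. The zeta sum in terms of $A_n$

Fix $1\le n\le l$. Put $\lambda=1$ if $n<l$, and $\lambda=2/\rho$ if $n=l$. The definitions show that $S_n\subset G_n$ and $\sigma S_n\sigma=S_n$. For an equivariant function $\Phi$ and $A\in\mathrm{GL}_n$, define the fibre sum
$$\Phi_n(A)=\sum_{g\in S_n,\ A_n(g)=A}\Phi(g).$$

**Lemma 3.** *Let $\Phi$ be equivariant.*

*(a) For $g\in S_n$, the lower left $n\times n$ block of $\eta(g)$ is $\lambda JA_n(g)$.*

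*(b) With $T=\lambda dJ$, we have $\displaystyle\Psi(\Phi,Mf_v)=\sum_{A\in\mathrm{GL}_n}\Phi_n(A)\,W_v(TA)$.*

*(c) For $z\in N_n$, we have $\Phi_n({}^tz^{-1}A)=\Phi_n(Az)=\psi(z)\Phi_n(A)$.*

*Proof.* (a) The lower left block of $h\in H_n$ is $C(h)=J\,(\langle\varepsilon_i,(h-1)\varepsilon_j\rangle)_{1\le i,j\le n}$.

Let $n<l$ and $g=rh$. For $i,j\le n$, the vector $r^{-1}y_i-y_i$ lies in $\mathrm{span}(e_{n+1},\dots,e_{l-1})$, so it is orthogonal to $hy_j$. Hence $JA_n(g)=JA_n(h)=C(h)$.

Let $n=l$. Each $\varepsilon_i-y_i$ is a multiple of $e$, which is killed by $g-1$ and orthogonal to $V$. Hence $C(g)=JA_l(g)$. Left multiplication by $m(\frac\rho2I_l)$ multiplies this block by $2/\rho$.

(b) For $k\in K_n$, the upper left block of $wkh$ is $C(h)$. So $wkh\in Q_n$ is possible only if $C(h)$ is invertible. In that case it holds for exactly one $k$, because $K_n$ acts simply transitively on the isotropic $n$-spaces that pair perfectly with $\mathrm{span}(\varepsilon_1,\dots,\varepsilon_n)$. Thus $Mf_v(h,I_n)$ equals $W_v(d\,C(h))$ if $C(h)$ is invertible, and $0$ otherwise. Now use (a).

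(c) Choose $u\in U$ with $\bar u=\mathrm{diag}(z,I_{l-n})$ and $uS_n=S_nu=S_n$. For $n=l$ any lift of $z$ will do. For $n<l$ take $u=m(z)$, which normalizes $R_n$. Since $(u^{\pm1}-1)Y\subset X\subset Y^\perp$, we have
$$A_n(ug)={}^tz^{-1}A_n(g),\qquad A_n(gu)=A_n(g)\,z .$$
Substitute $ug$ and $gu$ for $g$ in the fibre sum. ∎

## 5. Proof of the theorem

Put $\Delta=B_\pi-B_{\pi'}$. This function is equivariant and $\Delta(1)=0$. Also $\Delta(-g)=\omega(-1)\Delta(g)$, where $\omega$ is the common central character. In particular, $\Delta$ vanishes on $\pm U$.

**Step 1: $\Delta_n=0$ for $1\le n\le l$.**

Suppose $g\in S_n$ and $f_v(\eta(g),I_n)\ne0$. Then $\eta(g)\in Q_n$, so $A_n(g)=0$ by Lemma 3(a). Hence $gY=Y$ by Lemma 2(a), and $\Delta(g)=0$ by Lemma 1. This shows that $\Psi(\Delta,f_v)=0$.

By (1) and the equality of the gamma factors, $\Psi(\Delta,Mf_v)=0$. Put $\varphi(a)=\Delta_n(T^{-1}a)$. Lemma 3(b) now gives
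$$\sum_{a\in\mathrm{GL}_n}\varphi(a)W_v(a)=0\qquad\text{for all generic }\tau\text{ and all }v\in\tau.\tag{4}$$

The map $z\mapsto T\,{}^tz^{-1}T^{-1}=dz^*d^{-1}$ is an automorphism of $N_n$. It preserves $\psi$, because $z\mapsto z^*$ and conjugation by $d$ each negate the sum of the superdiagonal entries. So Lemma 3(c) gives $\varphi(za)=\psi(z)\varphi(a)$ for $z\in N_n$.

The complex conjugate $\overline\varphi$ therefore lies in $\mathrm{Ind}_{N_n}^{\mathrm{GL}_n}\psi^{-1}$. By complete reducibility, this space is spanned by the functions $W_v$. Hence (4) gives $\sum_a|\varphi(a)|^2=0$, and $\Delta_n=0$.

**Step 2: the function $D(g)=\Delta(g)+\Delta(\sigma g\sigma)$ is zero.**

The function $D$ is equivariant, is invariant under conjugation by $\sigma$, and satisfies $D(-g)=\omega(-1)D(g)$. Suppose $D(g)\neq0$. By Lemma 1, we may assume that $g\in G_n$ and $gY_n\cap Y=0$. Here $n\ge1$, since $D$ vanishes on $G_0\subset U$. By Lemma 2(a), $A=A_n(g)$ is invertible. Consider the fibre
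$$\mathcal F=\{g'\in S_n:\ A_n(g')=A\}.$$
It is nonempty: it contains $g$ if $n=l$, and it contains $w\,m(JA)$ if $n<l$, by Lemma 3(a). It is stable under conjugation by $\sigma$, because $\sigma$ normalizes $S_n$ and fixes $Y$ pointwise. By Lemma 2(b), $D$ takes the constant value $D(g)$ on $\mathcal F$. Therefore
$$|\mathcal F|\,D(g)=\sum_{g'\in\mathcal F}D(g')=2\Delta_n(A)=0,$$
a contradiction.

**Step 3: conclusion.**

We have shown that
$$B_\pi(g)+B_\pi(\sigma g\sigma)=B_{\pi'}(g)+B_{\pi'}(\sigma g\sigma)\qquad(g\in G).$$
Since $c\sigma\in G$, the representation $g\mapsto\pi(\sigma g\sigma)$ is isomorphic to $\pi^c$. So the left side is a sum of matrix coefficients of $\pi$ and $\pi^c$. Likewise, the right side is a sum of matrix coefficients of $\pi'$ and $\pi'^c$. Both sides are nonzero, since they equal $2$ at $g=1$.

The spaces of matrix coefficients of inequivalent irreducible representations are linearly independent. Hence one of $\pi,\pi^c$ is isomorphic to one of $\pi',\pi'^c$. That is, $\pi\cong\pi'$ or $\pi\cong\pi'^c$. ∎

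## 6. Complement: gamma factors without cuspidality

**Proposition.** *For every irreducible $\psi$-generic $\pi$ and every irreducible generic $\tau$, exactly one constant $\gamma(\pi\times\tau,\psi)$ satisfies (1). Moreover, $\gamma(\pi^c\times\tau,\psi)=\gamma(\pi\times\tau,\psi)$.*

*Proof.* Suppose that $g\in S_n$, $\eta(g)\in Q_n$ and $B_\pi(g)\ne0$. As in Step 1, $A_n(g)=0$ and $g\in\pm U$. The sign is $+$, because $\langle y_l,(g-1)y_l\rangle=0$. So $\bar g=\mathrm{diag}(z,I_{l-n})$ with $z\in N_n$, and the upper left block of $\eta(g)$ is $\lambda^{-1}z$. The contribution of $g$ to $\Psi(B_\pi,f_v)$ is therefore
$$\psi(z)W_v(\lambda^{-1}z)=\omega_\tau(\lambda)^{-1}\Lambda(v),$$
where $\omega_\tau$ is the central character of $\tau$. The element $g=1$ does contribute. Hence $v\mapsto\Psi(B_\pi,f_v)$ is a nonzero multiple of $\Lambda$, independent of $\pi$.

By Lemma 3(b) and (c), the functional $v\mapsto\Psi(B_\pi,Mf_v)$ lies in $\mathrm{Hom}_{N_n}(\tau,\psi^{-1})=\mathbb C\Lambda$. This proves the first assertion.

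Finally, $B_{\pi^c}(g)=B_\pi(\sigma g\sigma)$, and the fibres of $A_n$ on $S_n$ are stable under conjugation by $\sigma$. So $B_\pi$ and $B_{\pi^c}$ have the same fibre sums. Lemma 3(b) gives the second assertion. ∎

Thus the central character and these gamma factors determine exactly the pair $\{\pi,\pi^c\}$.
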